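\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Holographic entanglement from random tensor networks\\ of fixed bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks of independent Haar-random tensors obey the Ryu-Takayanagi formula when the bond dimension $D$ is taken to infinity before the size of the network. We prove that the formula survives in the opposite order of limits. For networks with bounded local geometry, in any dimension, the von Neumann entropy and each R\'enyi entropy of a boundary region equal $|\gamma_A|(\log D-O(1))$ with high probability, where $\gamma_A$ is the minimal surface. The error does not depend on the volume of the network. For the second R\'enyi entropy we also identify the correction: the mean entropy equals the free energy of an Ising domain wall up to $O(|\gamma_A|/D)$, even if the minimal surface is highly degenerate. In particular, a volume-law phase exists for independent tensors at constant bond dimension, with $D\geq3$ sufficient on the triangular lattice and $D\geq6$ on the square lattice. The results extend to entangled bulk states and to tensors weighted by the Born rule. Our method is to average the normalized state over one tensor at a time, in an order that follows the domain wall, so that the tensors away from the wall never have to be averaged.
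\end{abstract}

\section{Introduction}

The entropy of a tensor network state is bounded by the size of a minimal cut. This resembles the Ryu-Takayanagi (RT) formula~\cite{rt} and has made tensor networks a standard model of holography~\cite{swingle}. Hayden, Nezami, Qi, Thomas, Walter and Yang~\cite{hayden} showed that independent Haar-random tensors saturate the bound when the bond dimension $D$ is large. For a network of $V$ tensors with a unique minimal surface $\gamma_A$, they proved that the R\'enyi entropies lie within $\delta$ of the RT value, with high probability, once $D\gg\delta^{-2}e^{O(V)}$. Under an assumption on the free energy of a spin model they reduced this to a power of $V$.

Neither condition allows the network to grow at fixed $D$. The obstacle is normalization. The purity is a ratio $Z_1/Z_0$ of two polynomials in the tensors, and Ref.~\cite{hayden} averages them separately to obtain two Ising partition functions. At fixed $D$, however, every tensor contributes to the fluctuations of both polynomials, and neither need be close to its mean. Whether the Ising free energy still approximates the entropy was left open in Section~7.3 of Ref.~\cite{hayden}.

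In this work we show that the fluctuations away from the domain wall cancel in the ratio. Our geometric assumption is that the loops of the network are generated by small faces. It is quantified by a constant $K$, defined in Section~\ref{sec:geometry}, which is independent of the system size for flat and hyperbolic lattices. For a direct-product bulk state the results are as follows.

\begin{enumerate}
\item {\bf RT formula at fixed bond dimension.} Let $A$ be any boundary region, $n\geq2$ an integer and $t>0$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
|\gamma_A|\bigl(\log D-2K\log 2n\bigr)-2t\;\leq\;S_\alpha(A)\;\leq\;|\gamma_A|\log D
\qquad\text{for all }0\leq\alpha\leq n .
\end{equation}
The volume does not appear, and the minimal surface need not be unique. We also bound the min-entropy and derive a version with the bulk entropy correction.

\item {\bf Accuracy of the Ising model.} The mean second R\'enyi entropy differs from the Ising free energy of Ref.~\cite{hayden} by $O(|\gamma_A|/D)$. On a completely arbitrary graph, with an arbitrary bulk state, the difference is $O(V/D)$.

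\item {\bf Volume-law phase.} The entropy of an interval is proportional to $|\gamma_A|$ for $D\geq3$, $6$ and $11$ on the triangular, square and honeycomb lattices, respectively.

\item {\bf Critical bond dimension.} If the minimal surface is unique, the RT formula holds up to a small additive error once $D\gg e^{O(|\gamma_A|)}$. The volume in the condition of Ref.~\cite{hayden} is thus replaced by an area. An example shows that the exponential dependence on the area cannot be removed.
\end{enumerate}

Much is now known rigorously about the limit $D\to\infty$ on a fixed graph, including entanglement spectra for degenerate cuts and for general link states~\cite{hastings,cheng,fitter}, and the reflected entropy~\cite{akers}. At fixed $D$, Vasseur, Potter, You and Ludwig~\cite{vasseur} used a replica limit to predict a transition between an area-law phase and a phase with RT scaling. The transition has been studied numerically~\cite{levy,yang} and analytically on trees~\cite{nahum}. The recent estimates of its location for independent Gaussian tensors by Matsuo and Ohzeki~\cite{matsuo} also rest on a continuation in the replica number.

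The closest rigorous work that we know is by McGinley, Ho and Malz~\cite{mhm}. They proved that measurements on shallow two-dimensional circuits produce an extensive mean von Neumann entropy. Their result covers square-lattice tensor networks with $D\geq7$, provided the tensors are weighted by the Born probability, that is, by the squared norm of the network. Such tensors are not independent, so this is a different ensemble from that of Ref.~\cite{hayden}. The idea of organizing a replica-free bound by a single domain wall is due to them. We combine it with new one-tensor inequalities for the normalized state. These apply to both ensembles and to higher R\'enyi entropies, and they are accurate enough to give matching upper and lower bounds. Measuring the vertices in succession also goes back to work on the entanglement of assistance~\cite{svw}.

Section~\ref{sec:setup} fixes the notation and the geometric assumption. Section~\ref{sec:one} derives the one-tensor inequalities, and Section~\ref{sec:explore} explains the order in which they are applied. In Section~\ref{sec:rt} we obtain the RT formula. Section~\ref{sec:corrections} treats its corrections, and Section~\ref{sec:conclusion} discusses what remains open. The Gaussian estimates are proved in two appendices.

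\section{General setup}\label{sec:setup}

\subsection{Definition of the ensembles}

Consider a finite graph with $V$ bulk vertices. Multiple edges are allowed, but self-loops are not. Some edges are dangling legs, each joining a bulk vertex to a boundary site of its own. The boundary sites are divided into a region $A$ and its complement $\bar A$, and every bulk vertex is connected to the boundary by a path. Each edge $e$ carries a maximally entangled pair $\ket e$ of Schmidt rank $D$. We assume $D\geq3$ throughout.

The vertices in a set $U$ also have bulk legs, of arbitrary finite dimensions, which we do not count as edges. They carry a state $\rho_b$, purified by a reference system to $\ket{\phi_b}$. A bulk leg in a pure state of its own can be deleted without changing the distribution of the boundary state. A direct-product bulk state therefore corresponds to $U=\emptyset$. By adding vertices with one-dimensional bulk legs, we arrange that every vertex of $U$ is joined to the boundary by a path through $U$. We write $k$ for the number of edges with an endpoint in $U$, so that $|U|\leq k$.

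Let $\mathbb H_x$ be the Hilbert space of all legs at $x$, and let the vectors $\ket{g_x}\in\mathbb H_x$ have independent standard complex Gaussian components. For a set $Q$ of bulk vertices define
\begin{equation}\label{eq:state}
\ket{\Psi_Q}=\Bigl(\bigotimes_{x\notin Q}\bra{g_x}\Bigr)\Bigl(\ket{\phi_b}\otimes\bigotimes_e\ket e\Bigr),
\qquad N_Q=\braket{\Psi_Q|\Psi_Q},
\qquad \ket{\psi_Q}=\frac{\ket{\Psi_Q}}{\sqrt{N_Q}} .
\end{equation}
We call the vertices of $Q$ \emph{open}. The polynomial $N_Q$ has mean one, so it is almost surely positive. The direction of each $\ket{g_x}$ is Haar distributed. Hence $\psi_\emptyset$ is the normalized random tensor network state, in the form used in Section~8 of Ref.~\cite{hayden}. Its R\'enyi entropies are $S_\alpha(A)=(1-\alpha)^{-1}\log\tr\rho_A^\alpha$. They are nonincreasing in $\alpha$, and $S_1$ is the von Neumann entropy.

We write $\E$ for the Gaussian expectation. For a function $f$ of $\psi_Q$ we set
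\begin{equation}
\overline f=\E\bigl[N_Q^\nu f\bigr],\qquad \nu\in\{0,1\}.
\end{equation}
The choice $\nu=0$ gives independent tensors, and $\nu=1$ gives the Born-weighted ensemble. Unless we say otherwise, statements about means and probabilities hold for both.

\subsection{Domain walls and the Ising free energy}

Give the boundary sites the fixed spins $-1$ on $A$ and $+1$ on $\bar A$. A configuration $s$ assigns a spin $s_x=\pm1$ to every bulk vertex. Its domain wall $\Gamma(s)$ is the set of edges whose ends have opposite spins, and $|\gamma_A|=\min_s|\Gamma(s)|$. The RT entropy with its bulk correction~\cite{flm,hayden} is
\begin{equation}
S_n^{RT}(A)=\min_sH_n(s),\qquad
H_n(s)=|\Gamma(s)|\log D+S_n\bigl(\{x\in U:s_x=-1\};\rho_b\bigr).
\end{equation}
With $Z_1=N_\emptyset^2\tr\rho_A^2$ and $Z_0=N_\emptyset^2$, define
\begin{equation}
F(A)=-\log\frac{\E Z_1}{\E Z_0}.
\end{equation}
By Ref.~\cite{hayden}, $\E Z_1=\sum_se^{-H_2(s)}$, and $\E Z_0$ is the same sum with all boundary spins up. Thus $F(A)$ is the free energy cost of an Ising domain wall.

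Our errors will be expressed through
\begin{equation}
\ell=|\gamma_A|+k ,
\end{equation}
which is just $|\gamma_A|$ for a direct-product bulk state. Take a configuration of minimal area and set all spins in $U$ to $+1$. The resulting wall has at most $\ell$ edges and leaves the whole bulk state on one side. Projections on either side cannot increase the Schmidt rank across it, so $\rho_A$ has rank at most $D^\ell$. Since $e^{-F(A)}$ is a weighted average of $\tr\rho_A^2$, we have
\begin{equation}\label{eq:trivial}
S_\alpha(A),\quad S_n^{RT}(A),\quad F(A)\quad\in\quad[0,\ell\log D].
\end{equation}

\subsection{Local geometry}\label{sec:geometry}

Merge all boundary sites into one vertex $\infty$, and call the result the wired graph. We say that the network is \emph{$K$-local}, with $K\geq1$, if the wired graph has a family of simple cycles, called \emph{faces}, with two properties:
\begin{enumerate}
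\item[(i)] Every cycle is a sum modulo $2$ of faces and of cycles whose vertices lie in $U\cup\{\infty\}$.
\item[(ii)] The faces through any given edge contain at most $K$ bulk vertices altogether.
\end{enumerate}
The condition does not refer to $A$. It is assumed from Section~\ref{sec:explore} onward.

For example, suppose that the network is drawn in a disk without crossings, with the boundary sites on the circle. If each region touches at most $p$ bulk vertices, the boundaries of the regions provide the faces, and $K=2p$ will do. This includes flat and hyperbolic tilings.

In higher dimensions, take a finite set of sites with connected complement in a lattice whose cycles are generated by plaquettes. Let the outgoing edges be the dangling legs. Contracting the complement to $\infty$ maps the cycle space of the lattice onto that of the wired graph, so the images of the plaquettes provide the faces. For a box in $\mathbb Z^d$ with $d\geq2$ this gives $K=4d-2$. Long cycles that are not generated by small faces, such as those along a free boundary, can be included in $U$. Finally, every network is $1$-local if $U$ is taken to contain all vertices.

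\section{Averaging one tensor at a time}\label{sec:one}

\subsection{Opening a vertex}

A \emph{partial configuration} $\tau$ consists of a set $Q$ of open vertices together with a spin on each of them. Let $S_n(\tau)$ be the entropy, in the state $\psi_Q$, of $A$ together with the open vertices of spin $-1$. For the empty configuration this is $S_n(A)$.

Call $x\notin Q$ \emph{accessible} if it is joined by $j\geq1$ edges to open vertices or boundary sites. Let $\tau^\pm$ be obtained from $\tau$ by opening $x$ and giving it the spin $\pm1$. We will compare $S_n(\tau)$ with $S_n(\tau^\pm)$.

Fix all tensors other than $g_x$, and write $\E_x$ for the expectation over $g_x$. Apart from $\mathbb H_x$, the state $\psi_{Q\cup x}$ lives on a space $\mathbb H_-$, formed by the sites of spin $-1$, and a space $\mathbb H_+$, formed by the sites of spin $+1$ and the reference system. We identify vectors in $\mathbb H_-\otimes\mathbb H_+$ with matrices. The Schmidt decomposition with respect to $x$ then reads
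\begin{equation}
\psi_{Q\cup x}=\sum_i\ket i_x\otimes M_i,\qquad \tr M_i^\dagger M_{i'}=p_i\delta_{ii'},\qquad\sum_ip_i=1 .
\end{equation}
Projecting onto $g_x$ gives the Gaussian matrix $X=\sum_iz_iM_i$, where the $z_i=\braket{g_x|i}$ are independent standard complex Gaussians. Its squared norm is
\begin{equation}
R=\tr XX^\dagger=\sum_ip_i|z_i|^2=\frac{N_Q}{N_{Q\cup x}} .
\end{equation}
The entropies of $\tau$, $\tau^+$ and $\tau^-$ are those of the density matrices
\begin{equation}
\frac{XX^\dagger}R,\qquad\sigma_+=\sum_iM_iM_i^\dagger,\qquad\sigma_-=\sum_iM_i^\dagger M_i ,
\end{equation}
respectively. Moreover, a function $f$ of $\psi_Q$ has mean
\begin{equation}\label{eq:tower}
\overline f=\E\bigl[N_{Q\cup x}^\nu\,\E_x[R^\nu f]\bigr].
\end{equation}
It therefore suffices to estimate $\E_x[R^\nu f]$.

The essential point is that $R$ is concentrated, whatever the other tensors may be. The $j$ pairs that make $x$ accessible have not been touched by any projection. The reduced state on $x$ thus has a maximally mixed tensor factor of dimension $d=D^j$, and the $p_i$ come in groups of $d$ equal values. It follows that $R$ is a convex combination of copies of $\xi=d^{-1}\sum_{i=1}^d|z_i|^2$. Jensen's inequality and the moments of the Gamma distribution give
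\begin{equation}\label{eq:R}
\E_xR=1,\qquad\Var_xR\leq\frac1d,\qquad\E_xR^{\nu-2}\leq\lambda_\nu(d),
\end{equation}
where
\begin{equation}
\lambda_0(d)=\frac{d^2}{(d-1)(d-2)},\qquad\lambda_1(d)=\frac d{d-1}.
\end{equation}
Both functions decrease with $d$, and $1\leq\lambda_1\leq\lambda_0$.

From now on we put $\eps=c/D$. Here $c$ is an absolute constant, large enough for the estimates of Appendix~\ref{app:log} and such that $1+1/D\leq\lambda_0(D)\leq e^\eps$.

\subsection{Recursion for the second R\'enyi entropy}

Let $T=\tr(XX^\dagger)^2$, so that $e^{-S_2(\tau)}=T/R^2$. We use the representation $R^{\nu-2}=\int_0^\infty t^{1-\nu}e^{-tR}\,dt$. Under the weight $e^{-tR}$, the $z_i$ remain independent Gaussians, with variances $v_i=(1+tp_i)^{-1}\leq1$. Wick's theorem gives
\begin{equation}\label{eq:wick}
\E_x\bigl[Te^{-tR}\bigr]=\E_x\bigl[e^{-tR}\bigr]\sum_{i,i'}v_iv_{i'}
\Bigl(\tr M_iM_i^\dagger M_{i'}M_{i'}^\dagger+\tr M_i^\dagger M_iM_{i'}^\dagger M_{i'}\Bigr).
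\end{equation}
Each trace is that of a product of two positive matrices, and so is nonnegative. The sum is therefore at most its value at $t=0$, which is $\E_xT=\tr\sigma_+^2+\tr\sigma_-^2$. Integrating over $t$ and using \eqref{eq:R} and \eqref{eq:tower}, we obtain
\begin{equation}\label{eq:rec-upper}
\overline{e^{-S_2(\tau)}}\leq\lambda_\nu(D^j)\Bigl(\overline{e^{-S_2(\tau^+)}}+\overline{e^{-S_2(\tau^-)}}\Bigr).
\end{equation}
This is the familiar sum over an Ising spin at $x$, but it now holds for normalized states.

There is a matching inequality in the other direction. In Appendix~\ref{app:log} we show that
\begin{equation}\label{eq:log2}
\E_x\bigl[R^\nu S_2(\tau)\bigr]\leq-\log\Bigl(e^{-S_2(\tau^+)}+e^{-S_2(\tau^-)}\Bigr)+\eps .
\end{equation}
The function $-\log(e^{-u}+e^{-v})$ is jointly concave. Averaging over the other tensors therefore yields
\begin{equation}\label{eq:rec-lower}
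e^{-\overline{S_2(\tau)}}\geq e^{-\eps}\Bigl(e^{-\overline{S_2(\tau^+)}}+e^{-\overline{S_2(\tau^-)}}\Bigr).
\end{equation}

The Ising free energy obeys a recursion of the same form. Put $r(\tau)=\E[N_Q^2e^{-S_2(\tau)}]/\E N_Q^2$, which equals $e^{-F(A)}$ for the empty configuration. By \eqref{eq:wick} at $t=0$, the numerator for $\tau$ is the sum of the numerators for $\tau^+$ and $\tau^-$. By \eqref{eq:R}, the ratio $\E N_Q^2/\E N_{Q\cup x}^2$ lies between $1$ and $1+1/D$. Hence
\begin{equation}\label{eq:rec-ising}
e^{-\eps}\bigl(r(\tau^+)+r(\tau^-)\bigr)\leq r(\tau)\leq r(\tau^+)+r(\tau^-).
\end{equation}

\subsection{Recursion for higher R\'enyi entropies}

For an integer $n>2$, Wick's theorem produces a sum over permutations whose terms need not be positive. We avoid this sum by working with the Schatten norm $\|\rho\|_n=e^{-(1-1/n)S_n(\rho)}$. Let $n\geq2$, $a=\|\sigma_+\|_n$ and $b=\|\sigma_-\|_n$. We need the following form of the noncommutative Khintchine inequality~\cite{lp,buchholz}, proved in Appendix~\ref{app:moment}:
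\begin{equation}\label{eq:nck}
\bigl(\E_x\|XX^\dagger\|_n^n\bigr)^{1/n}\leq\min\Bigl\{\frac n2(a+b),\ \bigl(a^{\frac1{n-1}}+b^{\frac1{n-1}}\bigr)^{n-1}\Bigr\}.
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{eq:R}, $\E_x[R^{\nu-1}\|XX^\dagger\|_n]$ is at most $\lambda_0(D)^{1/2}$ times the left-hand side of \eqref{eq:nck}. The first bound in \eqref{eq:nck} thus gives
\begin{equation}\label{eq:rec-n}
\overline{e^{-(1-1/n)S_n(\tau)}}\leq\frac n2\,\lambda_0(D)^{1/2}\sum_\pm\overline{e^{-(1-1/n)S_n(\tau^\pm)}} .
\end{equation}
To use the second bound, we take the power $1/(n-1)$ and apply Jensen's inequality with the probability weight $R^\nu$, before averaging over the other tensors. This gives
\begin{equation}\label{eq:rec-n2}
\overline{e^{-S_n(\tau)/n}}\leq\lambda_0(D)\sum_\pm\overline{e^{-S_n(\tau^\pm)/n}} .
\end{equation}
Lastly, Appendix~\ref{app:log} shows that for either sign
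\begin{equation}\label{eq:rec-n3}
\overline{S_n(\tau)}\leq\overline{S_n(\tau^\pm)}+\eps .
\end{equation}

\section{Exploration of the domain wall}\label{sec:explore}

Each use of a recursion introduces an error, so we want to open as few vertices as possible. We are free to let the next vertex depend on the spins chosen so far. This choice involves only the spins and is independent of the tensors.

Call an edge \emph{broken} in $\tau$ if both its ends have been assigned spins and these are opposite. Let $\Gamma(\tau)$ be the set of broken edges. A face through $\infty$ contains two dangling legs, and we call it \emph{mixed} if one ends in $A$ and the other in $\bar A$. We open vertices in the following order, with ties resolved by a fixed rule.
\begin{enumerate}
\item Open the vertices of $U$ and of all mixed faces, working inward from the boundary so that each is accessible when it is opened.
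\item As long as some face contains both a broken edge and an unopened bulk vertex, open an accessible vertex of that face. One exists because the face already contains an open vertex.
\end{enumerate}
Branching over the two spins at each step produces a finite binary tree. Its leaves are partial configurations, and we write $q(\tau)$ for the number of open vertices at the leaf $\tau$. The tree has three properties.

\paragraph{The depth is bounded by the area.} Every open vertex outside $U$ lies on a face that contains a broken edge. In step 2 this holds by construction. In step 1 it holds because the spin must change along a mixed face on the way from $A$ to $\bar A$. Property (ii) now gives
\begin{equation}\label{eq:depth}
q(\tau)\leq k+K|\Gamma(\tau)| .
\end{equation}
Since $\sum_\tau2^{-q(\tau)}=1$, any nonnegative function $w$ on the leaves satisfies
\begin{equation}\label{eq:kraft}
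\sum_\tau w(\tau)\leq\max_\tau2^{q(\tau)}w(\tau).
\end{equation}

\paragraph{The broken edges form a complete wall.} We claim that every leaf $\tau$ extends to a configuration $s_\tau$ with $\Gamma(s_\tau)=\Gamma(\tau)$. The argument is of the kind used to show that cutsets are connected in percolation theory~\cite{bb,timar}.

Give each edge of the wired graph a sign $\omega_e$, with one factor $-1$ if $e$ is broken and another if $e$ is a dangling leg ending in $A$. Set $\tau_\infty=+1$. If both ends $x,y$ of $e$ lie in $Q\cup\{\infty\}$, then $\omega_e=\tau_x\tau_y$. The product of the signs around any cycle in $Q\cup\{\infty\}$ is therefore $+1$. A face with an unopened bulk vertex has no broken edge and is not mixed, so its product is also $+1$. Since $U\subseteq Q$, property (i) shows that the product is $+1$ around every cycle. Hence $\omega_{xy}=s_xs_y$ for some spins $s$ with $s_\infty=+1$. Every open vertex is joined to $\infty$ through open vertices, so $s$ agrees with $\tau$ on $Q$. By the definition of $\omega$, the domain wall of $s$ is exactly $\Gamma(\tau)$.

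\paragraph{The entropy at a leaf is not random.} Neither the pairs on the broken edges nor the bulk state is touched by a projection in $\Psi_Q$. Every other edge has both ends in the same domain of $s_\tau$. Consequently
\begin{equation}
\ket{\psi_Q}=\ket{\phi_b}\otimes\bigotimes_{e\in\Gamma(\tau)}\ket e\otimes\ket{\chi_-}\otimes\ket{\chi_+},
\end{equation}
where $\chi_\pm$ is supported on sites of spin $\pm1$. All the remaining random tensors are contained in $\chi_-$ and $\chi_+$, and these contribute no entanglement. Almost surely, then,
\begin{equation}\label{eq:leaf}
S_n(\tau)=H_n(s_\tau).
\end{equation}
This is the step at which the volume of the network drops out.

Given any configuration $s$, following its spins down the tree leads to a leaf $\tau$ that agrees with $s$ on $U$ and has $\Gamma(\tau)\subseteq\Gamma(s)$. Thus $H_n(s_\tau)\leq H_n(s)$, and
\begin{equation}\label{eq:minleaf}
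\min_\tau H_n(s_\tau)=S_n^{RT}(A).
\end{equation}

\section{Ryu-Takayanagi formula at fixed bond dimension}\label{sec:rt}

\subsection{The formula with bulk state correction}

We state the result before deriving it. For every $K$-local network, every region $A$ and every integer $n\geq2$,
\begin{align}
\overline{\exp\Bigl[\bigl(1-\tfrac1n\bigr)\bigl(S_n^{RT}(A)-S_n(A)\bigr)\Bigr]}&\leq(2n)^{k+K\ell},\label{eq:rt-lower}\\
\overline{S_n(A)}-S_n^{RT}(A)&\leq\frac{c\,(k+K\ell)}D .\label{eq:rt-upper}
\end{align}
By Jensen's inequality, \eqref{eq:rt-lower} implies $\overline{S_n(A)}\geq S_n^{RT}(A)-2(k+K\ell)\log2n$. Neither $V$ nor the dimensions of the bulk legs enter these bounds.

If $D^{1-1/n}\leq(2n)^K$, then \eqref{eq:rt-lower} follows from \eqref{eq:trivial}. Otherwise $D\geq5$, so that $\lambda_0(D)^{1/2}<2$. We apply \eqref{eq:rec-n} at every node of the tree, and then use \eqref{eq:leaf}, \eqref{eq:kraft} and \eqref{eq:depth}:
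\begin{equation}
\overline{e^{-(1-1/n)S_n(A)}}\leq\sum_\tau n^{q(\tau)}e^{-(1-1/n)H_n(s_\tau)}
\leq\max_\tau\,(2n)^{k+K|\Gamma(\tau)|}e^{-(1-1/n)H_n(s_\tau)} .
\end{equation}
By \eqref{eq:trivial} and the definition of $S_n^{RT}$,
\begin{equation}
H_n(s_\tau)-S_n^{RT}(A)\geq\max\{0,|\Gamma(\tau)|-\ell\}\log D .
\end{equation}
Each edge beyond the first $\ell$ therefore costs a factor $D^{-(1-1/n)}$, which outweighs its factor $(2n)^K$. This proves \eqref{eq:rt-lower}.

For \eqref{eq:rt-upper}, choose a leaf that attains the minimum in \eqref{eq:minleaf}. It has $|\Gamma(\tau)|\leq\ell$ by \eqref{eq:trivial}, and hence depth at most $k+K\ell$. Applying \eqref{eq:rec-n3} along the branch that leads to it gives the claim.

\subsection{The formula for a direct-product bulk state}

When $U=\emptyset$ we have $k=0$ and $S_n^{RT}(A)=|\gamma_A|\log D$. Markov's inequality applied to \eqref{eq:rt-lower} shows that, with probability at least $1-e^{-t}$,
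\begin{equation}\label{eq:tail}
\bigl(1-\tfrac1n\bigr)\bigl(|\gamma_A|\log D-S_n(A)\bigr)\leq K|\gamma_A|\log2n+t .
\end{equation}
Together with \eqref{eq:trivial} and monotonicity in $\alpha$, this is \eqref{eq:main}.

The largest Schmidt coefficient is controlled as well. Since $\|\rho_A\|_\infty\leq\|\rho_A\|_n$, we have $S_\infty\geq(1-1/n)S_n$. Choosing $n=\lceil\log D\rceil$ in \eqref{eq:tail} gives, with the same probability,
\begin{equation}\label{eq:minentropy}
S_\infty(A)\geq|\gamma_A|\Bigl(\log D-1-K\log\bigl(2\lceil\log D\rceil\bigr)\Bigr)-t .
\end{equation}
The relative error of the RT formula thus tends to zero as $D\to\infty$, uniformly in the volume, the region and the R\'enyi index.

These bounds include two-dimensional networks. There the domain wall can be rough at every finite $D$, and Ref.~\cite{hayden} argued on this ground that the RT formula fails if $V\to\infty$ is taken first. We see that the fluctuations of the wall can lower the entropy per edge only by a bounded amount, at each fixed R\'enyi index.

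\subsection{Explicit bond dimensions for planar networks}\label{sec:planar}

In the plane a more economical exploration gives small constants. Let $U=\emptyset$, and let the network be drawn in a disk so that each region is bounded by a simple cycle of the wired graph with at most $p$ edges, where $p\geq3$. Let $A$ be a nonempty proper interval of the boundary. Put $\lambda=\lambda_\nu(D)$ and
\begin{equation}
\kappa_p=\sum_{i=1}^{p-3}\lambda^i+2\lambda^{p-3}\lambda_\nu(D^2).
\end{equation}
We will show that if $\kappa_p<D$, then
\begin{equation}\label{eq:planar}
\overline{\tr\rho_A^2}\leq\frac{\kappa_{p+1}}{1-\kappa_p/D}\Bigl(\frac{\kappa_p}D\Bigr)^{|\gamma_A|}.
\end{equation}

Regard the arcs of the circle between consecutive boundary sites as auxiliary edges. Exactly two of them are broken, one at each end of $A$. Enter the network through the first. On entering a face through a broken edge, start from its end of spin $-1$ and go around the face, away from that edge. Open each unopened vertex on the way, until a site of spin $+1$ is reached. Leave the face through the broken edge just found, and stop if that edge is auxiliary. This is the usual exploration path of planar percolation.

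For any completion of the spins, the rule pairs the two broken edges that bound a maximal run of spins $-1$ around a face. A real edge lies on two faces and an auxiliary edge on one. The path therefore repeats no edge and ends at the other end of $A$. The $m$ real edges that it crosses separate $A$ from $\bar A$, so $m\geq|\gamma_A|$. They carry untouched pairs between opposite spins, so $e^{-S_2(\tau)}\leq D^{-m}$ at the corresponding leaf.

We now apply \eqref{eq:rec-upper} at each opening. A visit to a face through a real edge finds at most $p-2$ unopened vertices. Each opening either ends the visit, with spin $+1$, or continues it. If all $p-2$ vertices are opened, both neighbors of the last one along the face already have spins, so it has $j\geq2$. The product of the factors $\lambda_\nu(D^j)$, summed over the outcomes of one visit, is therefore at most $\kappa_p$. The first visit finds at most $p-1$ unopened vertices and contributes at most $\kappa_{p+1}$. A path with $m$ real edges makes $m$ further visits. Hence
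\begin{equation}
\overline{\tr\rho_A^2}\leq\sum_{m\geq|\gamma_A|}\kappa_{p+1}\,\kappa_p^m\,D^{-m},
\end{equation}
which is \eqref{eq:planar}.

By Markov's inequality, $S_1(A)\geq S_2(A)\geq|\gamma_A|\log(D/\kappa_p)-O(1)-t$ with probability at least $1-e^{-t}$. For an interval on a straight side of a flat lattice, $|\gamma_A|$ is proportional to $|A|$, and this is a volume law. Since $\kappa_p$ decreases with $D$, it is enough to check the condition $\kappa_p<D$ at one value:
\begin{center}
\begin{tabular}{lc|cc|cc}
 & & \multicolumn{2}{c|}{independent tensors} & \multicolumn{2}{c}{Born-weighted tensors}\\
lattice & $p$ & $D$ & $\kappa_p$ & $D$ & $\kappa_p$\\\hline
triangular & $3$ & $3$ & $81/28$ & $3$ & $9/4$\\
square & $4$ & $6$ & $<5.73$ & $5$ & $<3.86$\\
honeycomb & $6$ & $11$ & $<10.57$ & $8$ & $<6.98$
\end{tabular}
\end{center}
The Born-weighted value $D=5$ for the square lattice may be compared with $D=7$ in Ref.~\cite{mhm}, although the boundary conditions there are different.

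\section{Corrections to the Ryu-Takayanagi formula}\label{sec:corrections}

\subsection{The second R\'enyi entropy and the Ising model}

The correction of order one per edge allowed by \eqref{eq:main} can really occur, for instance when there are exponentially many minimal surfaces. For $n=2$ we now show that the Ising model accounts for it. Specifically,
\begin{equation}\label{eq:ising}
\bigl|\overline{S_2(A)}-F(A)\bigr|\leq\eta,\qquad
\overline{e^{F(A)-S_2(A)}}\leq e^\eta,\qquad
\overline{|S_2(A)-F(A)|}\leq7\eta+3\sqrt\eta ,
\end{equation}
where $\eta$ may be chosen in either of two ways:
\begin{enumerate}
\item For a $K$-local network, $\eta=C_K\,\ell/D$, with $C_K$ depending only on $K$.
\item For an arbitrary graph and an arbitrary bulk state, $\eta=2cV/D$.
\end{enumerate}
For a direct-product bulk state, the Ising model thus gives the mean entropy per unit area up to $O(1/D)$. It gives the entropy of a typical sample up to $o(1)$ as soon as $D\gg|\gamma_A|$.

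To prove this, define the convex function
\begin{equation}
G(u)=\log\sum_\tau e^{uq(\tau)-H_2(s_\tau)},
\end{equation}
where the sum runs over the leaves of the tree in Section~\ref{sec:explore}. Iterate \eqref{eq:rec-upper}, \eqref{eq:rec-lower} and \eqref{eq:rec-ising}. By \eqref{eq:leaf}, all three recursions end with the same values. With Jensen's inequality for the middle step, we find
\begin{equation}\label{eq:sandwich}
G(-\eps)\leq-\overline{S_2(A)}\leq\log\overline{e^{-S_2(A)}}\leq G(\eps),
\qquad G(-\eps)\leq-F(A)\leq G(\eps).
\end{equation}
The first two bounds in \eqref{eq:ising} therefore hold whenever $\eta\geq G(\eps)-G(-\eps)$. For an arbitrary graph we let $U$ contain all vertices. Then $q=V$, and the difference is $2\eps V$.

For a $K$-local network, put $D_1=\max\{c,(2e)^{2K}\}$. If $\ell=0$ or $D<D_1$, the first two bounds follow from \eqref{eq:trivial}, provided $C_K\geq D_1\log D_1$. Otherwise $\eps\leq1$, and convexity gives
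\begin{equation}
G(\eps)-G(-\eps)\leq2\eps\bigl(G(1)-G(0)\bigr).
\end{equation}
By \eqref{eq:minleaf} and \eqref{eq:trivial}, $e^{G(0)}\geq D^{-\ell}$. A leaf with $|\Gamma(\tau)|>2\ell$ thus has $e^{-H_2(s_\tau)-G(0)}\leq D^{-|\Gamma(\tau)|/2}$. All other leaves have depth at most $k+2K\ell$. Using \eqref{eq:kraft} and \eqref{eq:depth}, we obtain
\begin{equation}
e^{G(1)-G(0)}\leq e^{k+2K\ell}+\max_\tau\,(2e)^{k+K|\Gamma(\tau)|}D^{-|\Gamma(\tau)|/2}
\leq e^{k+2K\ell}+(2e)^k\leq e^{(2K+2)\ell}.
\end{equation}
Hence $C_K=\max\{D_1\log D_1,\,4c(K+1)\}$ is sufficient.

The third bound follows from the first two. The variable $y=F(A)-S_2(A)-\eta$ satisfies $\overline{e^y-1-y}\leq2\eta$. Since $e^y-1-y\geq e^{-1}\min\{y^2,|y|\}$, splitting at $|y|=1$ gives $\overline{|y|}\leq\sqrt{2e\eta}+2e\eta$. This completes the proof of \eqref{eq:ising}.

\subsection{A unique minimal surface}

Suppose that $U=\emptyset$ and that only one configuration has a wall of size $|\gamma_A|$. The deficit $\Delta_n=|\gamma_A|\log D-S_n(A)$ is nonnegative. We show that for $D\geq4^{Kn}$,
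\begin{equation}\label{eq:unique}
\overline{\Delta_2}\leq\frac{2\cdot4^{K(|\gamma_A|+1)}}D,\qquad
\overline{\Delta_n}\leq\frac{2n\cdot4^{K(|\gamma_A|+1)}}{D^{1/n}} .
\end{equation}

Two different leaves disagree at some vertex, so their extensions $s_\tau$ are different. Thus only one leaf has $|\Gamma(\tau)|=|\gamma_A|$. Since $D\geq16$, we have $\lambda_0(D)\leq e^{4/D}\leq2$. We iterate \eqref{eq:rec-n2}, and apply \eqref{eq:kraft} to all leaves but the minimal one:
\begin{equation}
\overline{e^{\Delta_n/n}}\leq e^{4K|\gamma_A|/D}+\max_{m>|\gamma_A|}4^{Km}D^{-(m-|\gamma_A|)/n}
= e^{4K|\gamma_A|/D}+4^{K(|\gamma_A|+1)}D^{-1/n}.
\end{equation}
Jensen's inequality and $\log(e^u+v)\leq u+v$, for $u,v\geq0$, give the second bound in \eqref{eq:unique}. The first follows in the same way from \eqref{eq:rec-upper}.

In particular, both the von Neumann and the second R\'enyi entropy lie within $\delta$ of the RT value with probability at least $1-D_c/D$, where
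\begin{equation}
D_c=2\delta^{-1}4^{K(|\gamma_A|+1)} .
\end{equation}
The corresponding value in Ref.~\cite{hayden} is $\delta^{-2}e^{O(V)}$. For an interval on the boundary of a disk in a regular hyperbolic tiling, $|\gamma_A|=O(\log V)$. A bond dimension polynomial in $V$ is then sufficient, with no assumption on the free energy. For $n>2$ the volume is likewise replaced by the area, but the bond dimension required by \eqref{eq:unique} scales as $\delta^{-n}$, which is worse than the $\delta^{-2}$ of Ref.~\cite{hayden}.

\subsection{Limits on further improvement}

Three examples with independent tensors show which features of these results are necessary.

First, the errors at fixed $D$ must grow linearly with the area. Take $m$ disjoint tensors, each with one leg in $A$ and one in $\bar A$. Then $|\gamma_A|=m$, and the entropy is a sum of $m$ independent copies of a nonconstant variable bounded by $\log D$. The mean deficit is a positive multiple of $m$. The norm of each tensor is independent of its direction, so $F(A)=-\log\E e^{-S_2(A)}$. By the strict Jensen inequality, $\overline{S_2(A)}-F(A)$ is also a positive multiple of $m$.

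Second, some geometric assumption is needed. A chain of $V$ tensors has $|\gamma_A|=1$ and a single face with $V$ bulk vertices. Its state is a product of Gaussian matrices, whose Lyapunov exponents are distinct~\cite{forrester}. The von Neumann entropy therefore tends to zero as $V\to\infty$ at any fixed $D$.

Third, additive accuracy can require a bond dimension exponential in the area, even if the minimal surface is unique. Take a path $u_1,\dots,u_{m+1}$ and join each $u_i$ to a further vertex $x_i$. Give every $x_i$ a leg in $\bar A$, and give $u_1,\dots,u_m$ a leg in $A$. This network is planar and $6$-local, with degrees at most four and $V=2m+2$. Every wall cuts each of the $m$ strands from $A$ through $u_i$ and $x_i$ to $\bar A$. A wall of size $m$ cuts nothing else, which forces all bulk spins to be $+1$. The minimal surface is thus unique, with $|\gamma_A|=m$.

On the other hand, if all the $u_i$ have spin $-1$, then each of the $2^{m+1}$ choices of spins on the $x_i$ gives a wall of size $m+1$. The first inequality in \eqref{eq:sandwich}, with all vertices opened, yields
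\begin{equation}
\overline{\Delta_2}\geq(m+1)\bigl(\log2-2c/D\bigr)-\log D .
\end{equation}
For $D\geq4c/\log2$, a mean deficit of at most $\delta$ therefore requires $D\geq e^{-\delta}2^{(m+1)/2}$. If $D$ grows as a power of $V$ with exponent greater than one, then $S_2(A)$ is concentrated by \eqref{eq:ising}, and the deficit diverges in probability. The polynomial threshold proposed in Ref.~\cite{hayden} thus needs more than uniqueness of the minimal surface. For the Ising formula, by contrast, $D\gg V$ is always enough.

\section{Conclusion and discussion}\label{sec:conclusion}

We have shown that the entanglement of a random tensor network is governed by minimal surfaces at a bond dimension that depends only on the local geometry. The proof rests on two observations. Next to an open vertex or the boundary, one projection changes the norm of the state only slightly, so the sum over an Ising spin holds approximately for normalized states. Once a complete domain wall has been opened, the other tensors have no effect on the entropy. The error of the spin model is therefore incurred only along the wall.

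Several questions remain open. The bond dimensions in Section~\ref{sec:planar} lie above the predicted transitions, which are below $2$ for the triangular and square lattices and below $3$ for the honeycomb lattice~\cite{matsuo}. Our method says nothing about the area-law phase. We do not know whether the term of order $\log\log D$ in \eqref{eq:minentropy} is necessary. For entangled bulk states our errors grow with the support of the state, and one would like to remove this dependence for states with short-range correlations. Finally, we have identified the correction of order one per edge only for $n=2$. Finding it for the von Neumann entropy would require a sharp one-tensor recursion that follows more of the entanglement spectrum than a single R\'enyi entropy.

\appendix

\section{Estimates on logarithms}\label{app:log}

In this appendix we prove \eqref{eq:log2} and \eqref{eq:rec-n3}. All expectations are over $g_x$ alone. We use two standard facts about a real polynomial $f$ of degree at most four in any number of independent real Gaussians. Their constants do not depend on the number of variables.
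\begin{enumerate}
\item[(a)] For each $p<\infty$, $\|f\|_{L^p}\leq C_p\|f\|_{L^1}$. This follows from hypercontractivity~\cite[Chapter~5]{janson}.
\item[(b)] If $f\neq0$, then $\Prob(|f|\leq t\|f\|_{L^2})\leq Ct^{1/4}$ for all $t>0$. This is the Carbery-Wright inequality~\cite{cw}.
\end{enumerate}

\paragraph{A general estimate.} Let $Y\geq0$ be such a polynomial, with $\E Y=1$ and $\Var Y\leq v/D$. We claim that
\begin{equation}\label{eq:loglemma}
\E\bigl[R^\nu\log(1/Y)\bigr]\leq\frac{C(v)}D,\qquad\E\bigl[R^\nu\log R\bigr]\leq\frac1D .
\end{equation}
The second bound follows from $\log R\leq R-1$ and \eqref{eq:R}.

For the first, put $\varphi(y)=y-1-\log y\geq0$. We have $\varphi(y)\leq(y-1)^2$ for $y\geq1/2$, and $\varphi(y)\leq|\log y|$ for $y<1/2$. By (a), $\E(Y-1)^4=O(D^{-2})$ and
\[
\Prob(Y<1/2)\leq2^8\,\E(Y-1)^8=O(D^{-4}).
\]
By (b) and $\|Y\|_{L^2}\geq1$, we have $\E[|\log Y|^4\,1_{Y<1/2}]=O(1)$. The Cauchy-Schwarz inequality now gives $\|\varphi(Y)\|_{L^2}=O(1/D)$. Finally,
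\[
\E\bigl[R^\nu\log(1/Y)\bigr]=\E\bigl[R^\nu\varphi(Y)\bigr]-\E\bigl[(R^\nu-1)(Y-1)\bigr].
\]
Both terms are $O(1/D)$, by the Cauchy-Schwarz inequality and \eqref{eq:R}. This proves \eqref{eq:loglemma}.

\paragraph{Block structure.} Choose one edge that makes $x$ accessible, with other end $y$. The state $\psi_{Q\cup x}$ contains the pair on this edge as a tensor factor. Decompose $g_x$ according to the index $\mu=1,\dots,D$ of the edge. Then $X$ consists of blocks $D^{-1/2}X_\mu$, where the $X_\mu$ are independent and identically distributed complex Gaussian matrices. The blocks form a row if $y$ has spin $+1$, and a column if $y$ has spin $-1$.

\paragraph{Proof of \eqref{eq:log2}.} Put $L_\mu=X_\mu X_\mu^\dagger$ in the row case and $L_\mu=X_\mu^\dagger X_\mu$ in the column case. In both cases
\[
T=\frac1{D^2}\sum_{\mu,\mu'}h_{\mu\mu'},\qquad h_{\mu\mu'}=\tr L_\mu L_{\mu'}\geq0 .
\]
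With $m_1=\E h_{11}$ and $m_2=\E h_{12}$ we have $\E T=(m_1+(D-1)m_2)/D$. By (a), $\|h_{\mu\mu'}\|_{L^2}\leq C_2\,\E h_{\mu\mu'}$.

The $D$ diagonal terms are independent, so their sum has variance at most $C_2^2Dm_1^2$. Each of the $D(D-1)$ off-diagonal terms shares an index with at most $4(D-1)$ off-diagonal terms, itself included, and is independent of the others. Their sum has variance at most $4C_2^2D(D-1)^2m_2^2$. Therefore
\[
\sqrt{\Var T}\leq C_2D^{-3/2}\bigl(m_1+2(D-1)m_2\bigr)\leq\frac{2C_2}{\sqrt D}\,\E T ,
\]
and \eqref{eq:loglemma} applies to $Y=T/\E T$. Now
\[
S_2(\tau)=-\log\E T+\log(1/Y)+2\log R,\qquad\E T=e^{-S_2(\tau^+)}+e^{-S_2(\tau^-)} .
\]
Multiplying by $R^\nu$ and taking the expectation gives \eqref{eq:log2}.

\paragraph{Proof of \eqref{eq:rec-n3}.} Exchanging $X$ with $X^\dagger$ exchanges the two signs, so it suffices to treat $\tau^+$. Let $a=\|\sigma_+\|_n$ and $B=(\sigma_+/a)^{n-1}$. Then $\|B\|_{n/(n-1)}=1$ and $\tr B\sigma_+=a$. The variable $Y=a^{-1}\tr BXX^\dagger$ is nonnegative and has mean one.

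In the row case, $Y=(aD)^{-1}\sum_\mu\tr BX_\mu X_\mu^\dagger$. In the column case, $\sigma_+$ is maximally mixed on the chosen leg of $y$. Then $B=B'\otimes I_D$, and the same formula holds with $B'$ in place of $B$. In either case $Y$ is an average of $D$ independent nonnegative Hermitian forms in complex Gaussians, each of mean one and hence of variance at most one. Thus $\Var Y\leq1/D$.

H\"older's inequality gives $\|XX^\dagger\|_n\geq aY$, that is,
\[
S_n(\tau)\leq S_n(\tau^+)+\frac n{n-1}\bigl(\log R+\log(1/Y)\bigr).
\]
Since $n/(n-1)\leq2$, the claim follows from \eqref{eq:loglemma} and \eqref{eq:tower}, with a constant independent of $n$.

\section{Moments of a Gaussian matrix}\label{app:moment}

In this appendix we prove \eqref{eq:nck}. We follow the integration-by-parts proof of the noncommutative Khintchine inequality (see, e.g., Ref.~\cite{tropp}), keeping the contributions of $\sigma_+$ and $\sigma_-$ separate.

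Let $J=\E\tr(XX^\dagger)^n$. Expand the first factor $X=\sum_iz_iM_i$ and use $\E[z_if]=\E[\partial f/\partial\bar z_i]$. The derivative acts on one of the $n$ factors $X^\dagger$, so
\[
J=\sum_{m=0}^{n-1}\E\,T_m,\qquad T_m=\sum_i\tr\Bigl[M_i(X^\dagger X)^mM_i^\dagger(XX^\dagger)^{n-1-m}\Bigr].
\]
Choose eigenbases of $XX^\dagger$ and $X^\dagger X$, with eigenvalues $l_u$ and $r_v$. Then
\[
T_m=\sum_{i,u,v}|(M_i)_{uv}|^2\,l_u^{\,n-1-m}r_v^{\,m} .
\]
With $\theta_m=m/(n-1)$, H\"older's inequality gives $T_m\leq T_0^{1-\theta_m}T_{n-1}^{\theta_m}$. The two extreme terms satisfy
\[
T_0=\tr\sigma_+(XX^\dagger)^{n-1}\leq a\,\|XX^\dagger\|_n^{n-1},\qquad
T_{n-1}=\tr\sigma_-(X^\dagger X)^{n-1}\leq b\,\|XX^\dagger\|_n^{n-1}.
\]
Since $\E\|XX^\dagger\|_n^{n-1}\leq J^{1-1/n}$, we conclude that
\[
J^{1/n}\leq\sum_{m=0}^{n-1}a^{1-\theta_m}b^{\theta_m}.
\]
The inequality $a^{1-\theta}b^\theta\leq(1-\theta)a+\theta b$ bounds this sum by $n(a+b)/2$. The binomial theorem bounds it by $(a^{1/(n-1)}+b^{1/(n-1)})^{n-1}$. These are the two bounds in \eqref{eq:nck}.

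\end{document}
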